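# A short proof of the two-term asymptotics for membranes with mass concentrated near the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalla Riva and Provenzano obtained expansions, with remainder $O(\varepsilon^2)$, for the eigenvalues and eigenfunctions of a free planar membrane whose mass concentrates in a boundary strip of width $\varepsilon$. We give a short proof of both expansions. Dividing the eigenfunction by an explicit function of the distance to the boundary turns the problem into an $O(\varepsilon)$ perturbation of the Steklov problem on $H^1$, and first-order perturbation theory then applies. The proof works for $C^2$ domains in any dimension, and the eigenvalue expansion extends to multiple eigenvalues.

## 1. Statement and previous work

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set of class $C^2$. Let $\Gamma$ be its boundary, $\nu$ the outer unit normal, and $\kappa$ the sum of the principal curvatures (positive for a ball). Fix $M>0$ and put
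$$
m=\frac M{|\Gamma|},\qquad K=\int_\Gamma\kappa,\qquad c=\frac K{2|\Gamma|}-\frac{|\Omega|}M .
$$
Let $\omega=\omega_\varepsilon=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<\varepsilon\}$, and define a density of total mass $M$ by
$$
\rho_\varepsilon=\varepsilon\ \text{ in }\Omega\setminus\omega,\qquad
\rho_\varepsilon=\frac{M-\varepsilon|\Omega\setminus\omega|}{|\omega|}\ \text{ in }\omega .
$$
Let $0=\lambda_0(\varepsilon)<\lambda_1(\varepsilon)\le\cdots$ be the eigenvalues of the Neumann problem
$$
-\Delta U=\lambda\rho_\varepsilon U\ \text{ in }\Omega,\qquad \partial_\nu U=0\ \text{ on }\Gamma,
$$
and let $0=\mu_0<\mu_1\le\cdots$ be those of the Steklov problem
$$
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=m\mu u\ \text{ on }\Gamma .
$$
All boundary value problems are understood weakly, in the real space $H^1(\Omega)$.

**Theorem A.** *Let $\mu=\mu_j$ be simple, with eigenfunction $u$ satisfying $\int_\Gamma u^2=1$. Put*
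$$
\sigma=m\mu,\qquad \theta=\frac{2\sigma}3-c+\frac12\int_\Gamma\kappa u^2-\frac1m\int_\Omega u^2 .
$$

*(i) For small $\varepsilon$ the eigenvalue $\lambda_j(\varepsilon)$ is simple, and $\lambda_j(\varepsilon)=\mu+\varepsilon\mu^1+O(\varepsilon^2)$, where*
$$
\mu^1=\mu\theta=\frac{|\Omega|\mu}{M}-\frac{|\Gamma|\mu}{M}\int_\Omega u^2+\frac{2M\mu^2}{3|\Gamma|}+\frac\mu2\int_\Gamma\kappa u^2-\frac{K\mu}{2|\Gamma|}.
$$

*(ii) Let $u_\varepsilon$ be the corresponding eigenfunction with $\frac1m\int_\Omega\rho_\varepsilon u_\varepsilon^2=1$, its sign fixed by $\int_\Gamma u_\varepsilon u>0$. Then*
$$
u_\varepsilon=u+\varepsilon u^1+\varepsilon v_\varepsilon+O(\varepsilon^2)\quad\text{in }L^2(\Omega).
$$
*Here $u^1\in H^1(\Omega)$ is the unique solution of*
$$
-\Delta u^1=\mu u\ \text{ in }\Omega,\qquad
\partial_\nu u^1-\sigma u^1=\sigma\Big(c-\frac\kappa2-\frac{2\sigma}3+\theta\Big)u\ \text{ on }\Gamma \tag{1}
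$$
*with $\int_\Gamma u^1u=\frac\theta2+\frac\sigma3$. The function $v_\varepsilon\in H^1(\Omega)$ vanishes outside $\omega$, and*
$$
v_\varepsilon(s-t\nu(s))=-\frac\sigma2\Big(1-\frac t\varepsilon\Big)^2u(s)\qquad(s\in\Gamma,\ 0<t<\varepsilon).
$$

**Previous results.** The convergence $\lambda_j(\varepsilon)\to\mu_j$ follows from work of Arrieta, Jiménez-Casas and Rodríguez-Bernal [AJR]; see [GKL] for a general theory. Lamberti and Provenzano [LP] computed the first-order term for balls using Bessel functions.

For planar $C^3$ domains, Theorem A is the main result of Dalla Riva and Provenzano [DP], with the same $\mu^1$, $u^1$ and $v_\varepsilon$. Their proof starts from the known spectral convergence and constructs two successive quasimodes. The second quasimode contains an additional, quartic, boundary layer. For each quasimode, the residual and the norm are expanded term by term in curvilinear coordinates.

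Bisterzo, Ognibene, Roychowdhury and Siclari [BORS] recently treated the closely related density $\varepsilon^{-1}\chi_\omega$, using an abstract perturbation theory and an asymptotic analysis in Fermi coordinates. Their eigenvalue expansion holds on $C^{1,1}$ domains, in any dimension and for any multiplicity. Its remainder is $o(\varepsilon)$, so it does not contain Theorem A.

**What is new.** The main contribution is the proof. One integration by parts (Lemma 3) removes the singular part of the density. The resulting identity yields the eigenvalue correction, the problem for $u^1$, the boundary layer and the normalization constant. We need no quasimodes, no second boundary layer and no regularity beyond $H^2$. We use no result from the papers above, not even spectral convergence.

The same proof gives Theorem A for $C^2$ domains in every dimension. It also gives the $O(\varepsilon^2)$ remainder for multiple eigenvalues (Theorem B in Section 5).

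The individual devices are classical: Jacobi's ground-state substitution, the Lyapunov–Schmidt splitting, Aubin–Nitsche duality and Hellmann–Feynman differentiation. The quadratic profile in our multiplier is that of the first boundary layer in [DP].

## 2. Preliminaries

Write $\|\cdot\|_k$ for the norm of $H^k=H^k(\Omega)$, $k=0,1,2$, and $\|\cdot\|_\omega$ for that of $L^2(\omega)$. Throughout, $\varepsilon$ is small and constants do not depend on it. Set $r=\rho_\varepsilon/m$ and
$$
D(f,g)=\int_\Omega\nabla f\cdot\nabla g,\qquad b_\varepsilon(f,g)=\int_\Omega rfg,\qquad b_0(f,g)=\int_\Gamma fg .
$$
The two eigenvalue problems read $D(U,\cdot)=m\lambda\, b_\varepsilon(U,\cdot)$ and $D(u,\cdot)=m\mu\, b_0(u,\cdot)$.

Besides the max–min principle and the Fredholm alternative, we use three textbook facts.

* **Traces.** The trace map $H^1\to L^2(\Gamma)$ is compact, and $D+b_0$ is an equivalent inner product on $H^1$.

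* **Neumann regularity** [G, §2.4]. Suppose $f,h\in H^1$, $F\in L^2(\Omega)$, and $D(f,\varphi)=\int_\Omega F\varphi+\int_\Gamma h\varphi$ for all $\varphi\in H^1$. Then $f\in H^2$ and $\|f\|_2\le C(\|F\|_0+\|h\|_1+\|f\|_0)$. In particular, Steklov eigenfunctions lie in $H^2$.

* **Normal coordinates** [GT, §14.6]. Near $\Gamma$, the formula $x=s-t\nu(s)$ defines $C^1$ coordinates $(s,t)$, and $t=\operatorname{dist}(x,\Gamma)$ is $C^2$ up to $\Gamma$. In terms of the principal curvatures $\kappa_i(s)$,
$$
dx=\prod_i(1-t\kappa_i)\,dt\,ds,\qquad |\nabla t|=1,\qquad \Delta t=-\sum_i\frac{\kappa_i}{1-t\kappa_i}=-\kappa(s)+O(t).
$$

The last fact gives $|\omega|=\varepsilon|\Gamma|-\varepsilon^2K/2+O(\varepsilon^3)$. Hence
$$
r=\frac1\varepsilon+c+O(\varepsilon)\ \text{ in }\omega,\qquad r=\frac\varepsilon m\ \text{ in }\Omega\setminus\omega. \tag{2}
$$
In $\omega$ we write $\xi=t/\varepsilon\in(0,1)$ and $f^\circ(s,t)=f(s,0)$.

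**Lemma 1.** *Let $k\in\{1,2\}$ and $f,g\in H^k$. Then*
$$
\|f\|_\omega+\|f^\circ\|_\omega\le C\varepsilon^{1/2}\|f\|_1,\qquad \|f-f^\circ\|_\omega\le C\varepsilon^{(k+1)/2}\|f\|_k. \tag{3}
$$
*If $W(s,\xi)$ is bounded and measurable, and $\overline W(s)=\int_0^1W(s,\xi)\,d\xi$, then*
$$
\Big|\frac1\varepsilon\int_\omega Wfg-\int_\Gamma\overline Wfg\Big|\le C\varepsilon^{k/2}\,\|W\|_\infty\|f\|_k\|g\|_k. \tag{4}
$$

*Proof.* The trace theorem gives $\|f^\circ\|_\omega\le C\varepsilon^{1/2}\|f\|_1$. Integrating $\partial_tf$ along normal segments and using the Cauchy–Schwarz inequality gives $\|f-f^\circ\|_\omega\le C\varepsilon\|\nabla f\|_\omega$. This proves (3) for $k=1$. For $k=2$, also apply the first bound in (3) to $\nabla f$.

Since $fg-f^\circ g^\circ=(f-f^\circ)g+f^\circ(g-g^\circ)$, (3) shows that replacing $fg$ by $f^\circ g^\circ$ in the first integral of (4) causes an error of the allowed size. Finally, $dx=\varepsilon(1+O(\varepsilon))\,d\xi\,ds$ in $\omega$, which gives (4). ∎

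**Lemma 2.** *For every $j$, $\lambda_j(\varepsilon)\to\mu_j$ as $\varepsilon\to0$.*

*Proof.* By (2), (3) and (4) with $W=1$,
$$
|b_\varepsilon(f,g)-b_0(f,g)|\le C\varepsilon^{1/2}\|f\|_1\|g\|_1. \tag{5}
$$
Set $\lambda_j(0)=\mu_j$. For $\varepsilon\ge0$, the max–min principle reads
$$
\frac1{1+m\lambda_j(\varepsilon)}=\max_{\substack{S\subset H^1\\ \dim S=j+1}}\ \min_{0\ne f\in S}\ \frac{b_\varepsilon(f,f)}{D(f,f)+b_\varepsilon(f,f)} .
$$
By (5) and the coercivity of $D+b_0$, the quotient converges to its value at $\varepsilon=0$, uniformly in $f$. ∎

## 3. The substitution

Estimate (5) only shows that the perturbation has size $O(\varepsilon^{1/2})$. We reduce this to $O(\varepsilon)$ with a multiplier whose Laplacian cancels the term $1/\varepsilon$ in (2). For $\tau\in\mathbb R$ let
$$
p_\tau=1-\frac{\varepsilon\tau}2(1-\xi)^2\ \text{ in }\omega,\qquad p_\tau=1\ \text{ in }\Omega\setminus\omega .
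$$
Define a symmetric bilinear form $R_\tau$ on $H^1$, depending also on $\varepsilon$, by
$$
(D-\tau b_\varepsilon)(p_\tau f,p_\tau g)=(D-\tau b_0)(f,g)-\varepsilon R_\tau(f,g). \tag{6}
$$
Its limit will be
$$
Q_\tau(f,g)=\frac\tau m\int_\Omega fg+\tau\int_\Gamma\Big(c-\frac\kappa2-\frac{2\tau}3\Big)fg .
$$

**Lemma 3.** *Uniformly for $\tau$ in bounded intervals,*
$$
|R_\tau(f,g)|\le C\|f\|_1\|g\|_1,\qquad |R_\tau(f,g)-Q_\tau(f,g)|\le C\varepsilon\|f\|_2\|g\|_2 . \tag{7}
$$
*The same bounds hold for the $\tau$-derivatives $\dot R_\tau$, $\dot Q_\tau$ in place of $R_\tau$, $Q_\tau$.*

*Proof.* Write $p=p_\tau$. In $\omega$ we have $\partial_tp=\tau(1-\xi)$ and $\partial_t^2p=-\tau/\varepsilon$. Both $p-1$ and $\nabla p$ vanish at $t=\varepsilon$, so $p\in W^{2,\infty}(\Omega)$. On $\Gamma$ we have $p\,\partial_\nu p=-\tau+\varepsilon\tau^2/2$. Integrate the identity
$$
\nabla(pf)\cdot\nabla(pg)=p^2\,\nabla f\cdot\nabla g+\nabla p\cdot\nabla(pfg),
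$$
apply Green's formula to the last term, and substitute in (6). This gives
$$
\varepsilon R_\tau(f,g)=\int_\omega(1-p^2)\nabla f\cdot\nabla g+\int_\Omega Vfg-\frac{\varepsilon\tau^2}2\int_\Gamma fg,
\qquad V=p\,(\Delta p+\tau rp).
$$
Outside $\omega$, $V=\varepsilon\tau/m$. Inside $\omega$,
$$
\Delta p=-\frac\tau\varepsilon-\tau\kappa(1-\xi)+O(\varepsilon),\qquad
\tau rp=\frac\tau\varepsilon+\tau c-\frac{\tau^2}2(1-\xi)^2+O(\varepsilon).
$$
The singular terms cancel. Since $p=1+O(\varepsilon)$, we obtain $V=W+O(\varepsilon)$ in $\omega$, where
$$
W=\tau\Big(c-\kappa(1-\xi)-\frac\tau2(1-\xi)^2\Big),\qquad \overline W=\tau\Big(c-\frac\kappa2-\frac\tau6\Big).
$$
Therefore
$$
R_\tau(f,g)=\frac\tau m\int_\Omega fg+\frac1\varepsilon\int_\omega Wfg-\frac{\tau^2}2\int_\Gamma fg+O\big(\|\nabla f\|_\omega\|\nabla g\|_\omega+\|f\|_\omega\|g\|_\omega\big).
$$
By (3), every term is bounded by $C\|f\|_1\|g\|_1$. For $f,g\in H^2$, the last term is $O(\varepsilon)\|f\|_2\|g\|_2$, by (3) applied to $f$, $g$ and their gradients. By (4), the first three terms sum to $Q_\tau(f,g)$ up to an error of the same size. This proves (7).

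By their definitions, $R_\tau(f,g)$ and $Q_\tau(f,g)$ are polynomials in $\tau$ of degree at most three. On a fixed compact interval, every such polynomial $P$ satisfies $\sup|P'|\le C\sup|P|$. So (7) implies the same bounds for the derivatives. ∎

## 4. Proof of Theorem A

Fix $j$, and put $\sigma=m\mu_j$ and $L=D-\sigma b_0$. Let $E=\ker L$ be the Steklov eigenspace; we assume simplicity only after Lemma 4. The form $b_0$ is positive definite on $E$, so
$$
H^1=E\oplus X,\qquad X=\{f\in H^1: b_0(f,a)=0\text{ for all }a\in E\}.
$$
The form $L=(D+b_0)-(1+\sigma)b_0$ is coercive plus compact. If $z\in X$ and $L(z,\cdot)$ vanishes on $X$, then it vanishes on all of $H^1$, so $z\in E\cap X=\{0\}$. By the Fredholm alternative,
$$
L:X\to X^*\ \text{ is an isomorphism.} \tag{8}
$$
In particular, if $\ell\in(H^1)^*$ vanishes on $E$, there is a unique $z\in X$ with $L(z,\cdot)=\ell$ on $H^1$, and $\|z\|_1\le C\|\ell\|$.

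From now on let $\tau=m\lambda_j(\varepsilon)$ and $\delta=\tau-\sigma$. By Lemma 2, $\delta\to0$. In particular $p_\tau\ge1/2$ for small $\varepsilon$.

**Lemma 4.** *Let $U$ be an eigenfunction for $\lambda_j(\varepsilon)$, and write $y=U/p_\tau=a+z$ with $a\in E$ and $z\in X$. Then $a\neq0$. If $U$ is scaled so that $b_0(a,a)=1$, then*
$$
\|z\|_1+|\delta|\le C\varepsilon, \tag{9}
$$
$$
L(z,\varphi)=\delta\,b_0(a,\varphi)+\varepsilon Q_\sigma(a,\varphi)+O(\varepsilon^2)\|\varphi\|_2\qquad(\varphi\in H^2). \tag{10}
$$

*Proof.* The left side of (6) vanishes for $f=y$. Since $L(a,\cdot)=0$, this means
$$
L(z,\varphi)=\delta\,b_0(y,\varphi)+\varepsilon R_\tau(y,\varphi)\qquad(\varphi\in H^1). \tag{11}
$$
For $\varphi\in X$ we have $b_0(y,\varphi)=b_0(z,\varphi)$. So (7) and (8) give
$$
\|z\|_1\le C(|\delta|+\varepsilon)\|z\|_1+C\varepsilon\|a\|_1 .
$$
Absorbing the first term on the right gives $\|z\|_1\le C\varepsilon\|a\|_1$. Hence $a\ne0$. After scaling, $\|a\|_2\le C$, because $E$ is a finite-dimensional subspace of $H^2$. Taking $\varphi=a$ in (11) gives $\delta=-\varepsilon R_\tau(y,a)=O(\varepsilon)$. This proves (9).

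On the right side of (11), replace $y$ by $a$, then $R_\tau$ by $Q_\tau$, then $Q_\tau$ by $Q_\sigma$. By (7) and (9), each replacement costs $O(\varepsilon^2)\|\varphi\|_2$. This proves (10). ∎

Now let $\mu_j$ be simple, so that $E=\mathbb Ru$. By Lemma 2, $\lambda_j(\varepsilon)$ is simple for small $\varepsilon$. Choose the sign of $U$ so that $a=u$. By the definition of $\theta$,
$$
Q_\sigma(u,u)=-\sigma\theta,\qquad \dot Q_\sigma(u,u)=-\theta-\frac{2\sigma}3 . \tag{12}
$$

**The eigenvalue.** Taking $\varphi=u$ in (10) gives $\delta=\varepsilon\sigma\theta+O(\varepsilon^2)$. Dividing by $m$ proves (i).

**The eigenfunction.** By (12), the functional $Q_\sigma(u,\cdot)+\sigma\theta\, b_0(u,\cdot)$ vanishes at $u$. It therefore equals $L(z^1,\cdot)$ for a unique $z^1\in X$. This equation is the weak form of (1), whose solutions are thus $z^1+\mathbb Ru$. So $u^1$ exists and is unique, and
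$$
u^1=z^1+\Big(\frac\theta2+\frac\sigma3\Big)u. \tag{13}
$$

Put $e=z-\varepsilon z^1\in X$. By (10) and (i), $|L(e,\varphi)|\le C\varepsilon^2\|\varphi\|_2$ for all $\varphi\in H^2$. Choose $\varphi\in X$ such that
$$
L(\varphi,f)=\int_\Omega ef-\Big(\int_\Omega eu\Big)b_0(u,f)\qquad(f\in H^1).
$$
This is possible because the right side vanishes for $f=u$. We have $\|\varphi\|_1\le C\|e\|_0$. Neumann regularity, with $F=e$ and $h=\sigma\varphi-(\int_\Omega eu)u$, improves this to $\|\varphi\|_2\le C\|e\|_0$. Taking $f=e$ gives
$$
\|e\|_0^2=L(e,\varphi)\le C\varepsilon^2\|e\|_0 .
$$
Thus $y=u+\varepsilon z^1+O(\varepsilon^2)$ in $L^2(\Omega)$.

Next, $U-y-\varepsilon v_\varepsilon$ vanishes outside $\omega$ and equals $-\frac\varepsilon2(1-\xi)^2(\tau y-\sigma u^\circ)$ in $\omega$. By (3) and (9), $\|\tau y-\sigma u^\circ\|_\omega\le C\varepsilon$. Hence
$$
U=u+\varepsilon z^1+\varepsilon v_\varepsilon+O(\varepsilon^2)\quad\text{in }L^2(\Omega). \tag{14}
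$$
Also $v_\varepsilon\in H^1$, because $u\in H^2$ has trace in $H^1(\Gamma)$ and $v_\varepsilon$ vanishes at $t=\varepsilon$.

**The normalization.** Identity (6) holds for every real value of its parameter. Fix $\varepsilon$ and $f=g=y$, and differentiate with respect to that parameter at $\tau=m\lambda_j(\varepsilon)$. Differentiating the multiplier contributes $2(D-\tau b_\varepsilon)(U,\dot p_\tau y)$, which is zero because $U$ is an eigenfunction. What remains is
$$
b_\varepsilon(U,U)=b_0(y,y)+\varepsilon\dot R_\tau(y,y).
$$
By (9), $b_0(y,y)=1+b_0(z,z)=1+O(\varepsilon^2)$. By (9) and Lemma 3, $\dot R_\tau(y,y)=\dot Q_\sigma(u,u)+O(\varepsilon)$. So (12) gives
$$
b_\varepsilon(U,U)=1-\varepsilon\Big(\theta+\frac{2\sigma}3\Big)+O(\varepsilon^2).
$$
Since $b_0(U,u)=1-\varepsilon\tau/2>0$, it follows that
$$
u_\varepsilon=b_\varepsilon(U,U)^{-1/2}\,U=\Big(1+\varepsilon\Big(\frac\theta2+\frac\sigma3\Big)+O(\varepsilon^2)\Big)U .
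$$
Together with (13) and (14), this proves (ii). ∎

## 5. Multiple eigenvalues

This section is not needed for Theorem A.

**Theorem B.** *Let $\mu=\mu_j=\dots=\mu_{j+N-1}$ have multiplicity exactly $N$, with eigenspace $E$, and put $\sigma=m\mu$. Let $\gamma_1\le\dots\le\gamma_N$ be the eigenvalues of the operator $G$ on $E$ defined by $b_0(Gf,g)=-Q_\sigma(f,g)/m$. Then*
$$
\lambda_{j+i-1}(\varepsilon)=\mu+\varepsilon\gamma_i+O(\varepsilon^2),\qquad i=1,\dots,N.
$$

*Proof.* Choose $b_\varepsilon$-orthogonal eigenfunctions $U_1,\dots,U_N$ for these eigenvalues. Scale them as in Lemma 4, and let $a_i\in E$ be the corresponding components. By (5), (9) and $p_\tau=1+O(\varepsilon)$, each $U_i-a_i$ has $b_\varepsilon$-norm $O(\varepsilon)$. By (5) again, the Gram matrix $(b_0(a_i,a_k))$ tends to the identity, so the $a_i$ form an asymptotically orthonormal basis of $E$.

Put $d_i=(\lambda_{j+i-1}(\varepsilon)-\mu)/\varepsilon$. Taking $\varphi\in E$ in (10) gives $Ga_i=d_ia_i+O(\varepsilon)$. So the matrix of $G$ in this basis is $\operatorname{diag}(d_i)+O(\varepsilon)$.

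By Gershgorin's theorem, each connected component of the union of the discs $\{|\zeta-d_i|\le C\varepsilon\}$ contains equally many $\gamma_i$ and $d_i$, counted with multiplicity. Each component has diameter at most $2NC\varepsilon$, and both sequences are nondecreasing. Hence $d_i=\gamma_i+O(\varepsilon)$. ∎

**Comparison with known formulas.** On the unit ball, with $\sigma=l$, the space $E$ consists of the homogeneous harmonic polynomials of degree $l$. Then $G$ is multiplication by
$$
\frac{2l\mu}3+\frac{2\mu^2}{n(2l+n)},
$$
which is the coefficient found in [LP].

Our estimates use the density only through (2). For the density $\varepsilon^{-1}\chi_\omega$, they hold with $m=1$, $c=0$ and the integral over $\Omega$ deleted from $Q_\tau$. Then
$$
-Q_\sigma(f,g)=\int_\Gamma\Big(\frac23\sigma^2+\frac12\sigma\kappa\Big)fg,
$$
which is the form found in [BORS]. On $C^2$ domains, their remainder $o(\varepsilon)$ therefore improves to $O(\varepsilon^2)$.
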